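\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Boundary feedback stabilization of the critical JMGT equation without convexity and with optimal smallness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Jordan--Moore--Gibson--Thompson (JMGT) equation of nonlinear acoustics in dimensions two and three. The interior damping may vanish identically. A feedback acts on part of the boundary, and the rest carries an undissipated Neumann--Robin condition. Bongarti and Lasiecka stabilized this system when the undissipated part is star--shaped and convex, for data whose low energy is small in terms of their high energy.

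We remove the convexity, and we make the smallness independent of the high energy. We also find all the Sobolev norms in which the smallness can be measured. Uniform exponential decay for regular data that are small only in $H^s\times H^s\times H^{s-1}$, $0\le s\le1$, holds if and only if an associated wave equation is exponentially stable and $s>1/2$ in dimension two, or $s=1$ in dimension three. In dimension three this happens even though the zero solution is unstable in the low energy norm.
\end{abstract}
\noindent{\bf keywords:} nonlinear acoustics, third--order in time, boundary stabilization, local energy estimate, norm inflation.

\section{Introduction}
\subsection{PDE Model and an Overview}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$. In a thermally relaxing medium, the pressure of a sound wave of high intensity is modeled by the JMGT equation
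\[
\tau u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=k(u^2)_{tt},\qquad \tau,b,c,k>0.
\]
The damping supplied by the medium is measured by $\gamma(x)=\alpha(x)-\tau c^2/b$, and the case $\gamma\equiv0$ is called \emph{critical}. Rescaling $t$ and $u$ multiplies $\gamma$ by a positive constant and gives
\begin{equation}\label{pde}
(\partial_t+a)(u_{tt}-\Delta u)+\gamma u_{tt}=\tfrac12(u^2)_{tt}
\end{equation}
with a constant $a>0$. We impose
\begin{equation}\label{bc}
\partial_\nu u+\kappa_0u+\kappa_1u_t=0\ \text{ on }\Gamma,\qquad (u,u_t,u_{tt})|_{t=0}=\Phi_0=(u_0,u_1,u_2).
\end{equation}
Throughout, $\gamma\in L^\infty(\Omega)$ and $\kappa_0,\kappa_1\in L^\infty(\Gamma)$ are nonnegative, and $\kappa_0,\kappa_1\not\equiv0$. The feedback $\kappa_1$ acts on a part $\Gamma_1$ of the boundary, and $\Gamma_0=\Gamma\setminus\Gamma_1$ is undissipated.

For strictly positive $\gamma$, linear and small data nonlinear stability go back to \cite{MMT,KLP}. Boundary stabilization of the linear equation with degenerate $\gamma$ is studied in \cite{BLRo}. The nonlinear critical problem was treated by Bongarti and Lasiecka \cite{BL}, and theirs is the result recorded for this case in the recent survey \cite{Ka}. They use a low energy space $\HH$ and a high energy space $\HH_1$. Assuming that $\Gamma_0$ is star--shaped \emph{and convex}, they obtain exponential decay in $\HH_1$ for data that are small in $\HH$.

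The theorems of \cite{BL} are worded with a single smallness radius $\rho$. Their proof, however, first fixes $r\ge\|\Phi_0\|_{\HH_1}$ and then needs $\rho(1+r)$ to be small. In the subcritical result of \cite{BCL} the dependence $\rho=\rho(r)$ is explicit. Smallness in lower order norms for the dissipative Cauchy problem on $\R^3$ is considered in \cite{SH}. Some smallness has to be expected, since large solutions of the Dirichlet problem blow up \cite{NW}.

This leaves three questions. Is convexity needed? Can $\rho$ be chosen independently of $r$? If so, how weak can the small norm be? We answer all three.

\section{Main Results and Discussion}
We write $\|\cdot\|_p$ and $\|\cdot\|_\Gamma$ for the norms of $L^p(\Omega)$ and $L^2(\Gamma)$, and $[u]=(u,u_t,u_{tt})$. Solutions of \eqref{pde} are real. Linear problems are complexified when convenient.

\subsection{Functional Analytic Setting}
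Let $V=H^1(\Omega)$ and define $A,B:V\to V'$ by
\[
\langle Au,\phi\rangle=\int_\Omega\nabla u\cdot\nabla\bar\phi+\int_\Gamma\kappa_0u\bar\phi,\qquad
\langle Bu,\phi\rangle=\int_\Gamma\kappa_1u\bar\phi .
\]
Then $A$ is coercive and $B$ is compact. Problem \eqref{pde}--\eqref{bc} reads $Lu=\frac12(u^2)_{tt}$, where
\[
Lu=(\partial_t+a)(u_{tt}+Au+Bu_t)+\gamma u_{tt}
\]
in the sense of $V'$--valued distributions. The phase spaces of \cite{BL} are
\[
\HH=V\times V\times L^2(\Omega),\qquad \HH_1=\{\Phi_0\in\HH:\ Au_0+Bu_1\in L^2(\Omega)\}.
\]
Membership in $\HH_1$ means that $\Delta u_0\in L^2(\Omega)$ and that the boundary condition holds. The norm is $\|\Phi_0\|_{\HH_1}=\|\Phi_0\|_\HH+\|\Delta u_0\|_2$. Smallness will be measured in
\[
\XX^s=H^s(\Omega)\times H^s(\Omega)\times (H^{1-s}(\Omega))',\qquad 0\le s\le1,
\]
so that $\XX^1=\HH$.

With rough boundary coefficients, $H^2$ regularity is not available. We use instead
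\begin{equation}\label{ell}
\|v\|_\infty\lesssim\|v\|_{W^{1,6}}\lesssim\|Av+By\|_2+\|y\|_{H^1}\qquad(v,y\in V).
\end{equation}
Indeed, coercivity bounds $v$ in $H^1$, and hence $\partial_\nu v=-\kappa_0v-\kappa_1y$ in $L^4(\Gamma)$. Both $L^2(\Omega)$ and $L^4(\Gamma)$ embed in $(W^{1,6/5}(\Omega))'$, so the $W^{1,p}$ estimate for the Neumann Laplacian gives \eqref{ell}.

By \eqref{ell}, $\|(uv)_{tt}\|_2\lesssim\|[u]\|_{\HH_1}\|[v]\|_{\HH_1}$. The equation $Lu=0$ generates a $C_0$--semigroup $S(t)$ on $\HH$ and on $\HH_1$ (see \cite{BL} or Section~\ref{s:lin}). Hence each $\Phi_0\in\HH_1$ has a unique maximal mild solution $\Phi=[u]\in C([0,T_{\max});\HH_1)$, which is global if it stays bounded.

\subsection{Main Results}
The relevant stability condition concerns a second order equation.
\begin{itemize}
\item[(W)] The wave equation $z_{tt}+Az+Bz_t+\gamma z_t=0$ is exponentially stable in $V\times L^2(\Omega)$.
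\end{itemize}

\begin{theorem}[Linear Stability]\label{t:lin}
Condition \emph{(W)}, exponential stability of $S(t)$ on $\HH$, and exponential stability of $S(t)$ on $\HH_1$ are equivalent.
\end{theorem}
When they hold, we denote by $-\omega_0<0$ the growth bound of $S(t)$ on $\HH$. The following hypothesis concerns regularity only. It allows $\Gamma_0$ and $\Gamma_1$ to meet and $\kappa_1$ to jump.

\begin{assumption}\label{reg}
We have $C^{-1}\varphi\le\kappa_1\le C\varphi$, where $\varphi$ is either the indicator of an open set $\Gamma_1\subset\Gamma$ with smooth (possibly empty) boundary, or a Lipschitz function. In the second case $\Gamma_1:=\{\varphi>0\}$.
\end{assumption}

\begin{theorem}[No Convexity]\label{t:geo}
Let Assumption \ref{reg} hold. If $(x-x_0)\cdot\nu\le0$ on $\Gamma_0$ for some $x_0\in\R^d$, then \emph{(W)} holds. More generally, $x-x_0$ may be replaced by any field $h\in C^2(\overline\Omega;\R^d)$ with $Dh+Dh^\top$ positive definite on $\overline\Omega$.
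\end{theorem}

The nonlinear property to be characterized is the following.
\begin{itemize}
\item[(U$_s$)] There are $\rho,M,\omega>0$ such that every $\Phi_0\in\HH_1$ with $\|\Phi_0\|_{\XX^s}<\rho$ has a global solution, and $\|\Phi(t)\|_{\HH_1}\le Me^{-\omega t}\|\Phi_0\|_{\HH_1}$ for $t\ge0$.
\end{itemize}
None of the three constants may depend on $\|\Phi_0\|_{\HH_1}$. The property becomes stronger as $s$ decreases.

\begin{theorem}[Nonlinear Uniform Stability]\label{t:main}
Let Assumption \ref{reg} hold and let $0\le s\le1$. Then \emph{(U$_s$)} holds if and only if \emph{(W)} holds and
\[
d=2,\ s>\tfrac12\qquad\text{or}\qquad d=3,\ s=1 .
\]
In that case any $\omega\in(0,\omega_0)$ is admissible, and $\rho,M$ can be chosen so that also
\begin{equation}\label{low}
\|\Phi(t)\|_\HH\le Me^{-\omega t}\|\Phi_0\|_\HH^{1-\theta}\|\Phi_0\|_{\HH_1}^{\theta},
\end{equation}
with $\theta=0$ if $d=2$ and $\theta=C\|\Phi_0\|_\HH^2$ if $d=3$.
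\end{theorem}

The restriction on $s$ comes from the next theorem, which needs neither (W) nor Assumption~\ref{reg}. Its last part shows that \eqref{low} is false with $\theta=0$ when $d=3$.

\begin{theorem}[Sharpness]\label{t:sharp}
There are $t_0>0$ and sequences $\Phi_0^n\in\HH_1$ of each of the following kinds.
\begin{itemize}
\item[\bf(i)] $\Phi_0^n\to0$ in $\XX^{1/2}$, and no $\Phi^n_0$ has a global solution bounded in $\HH_1$.
\item[\bf(ii)] If $d=3$: $\Phi_0^n\to0$ in $\XX^s$ for all $s<1$, and $\|\Phi^n(t_0)\|_\HH/\|\Phi^n_0\|_{\HH_1}\to\infty$.
\item[\bf(iii)] If $d=3$: $\Phi_0^n\to0$ in $\HH$, and $\|\Phi^n(t_0)\|_\HH\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Discussion}
The pressure is the sum of a part $e^{-at}u_0$, which neither propagates nor gains regularity, and a smoother wave. The obstacle to a uniform radius is the term $e^{-at}u_0u_{tt}$. It acts as a damping of either sign, and its size $\|u_0\|_\infty$ is not controlled by $\|u_0\|_{H^1}$. We show that waves spend a time $O(r)$ in any ball of radius $r$, including balls that meet the interface of $\Gamma_0$ and $\Gamma_1$. In two dimensions this makes the term a small perturbation. In three dimensions $u_0$ can be large along a whole ray, and a small fraction of a derivative is lost. We compensate by estimating differences one derivative lower.

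For smooth coefficients, (W) is the subject of the geometric control theory of Bardos, Lebeau and Rauch \cite{BLR}, which Theorems \ref{t:lin} and \ref{t:main} transfer to the JMGT equation. As a statement about the wave equation, what Theorem \ref{t:geo} adds is the treatment of bounded measurable coefficients and of a jump at the interface.

Several ideas come from earlier work. The variable $z=u_t+au$ and the recovery of $\Delta u$ from an ordinary differential equation are used in \cite{MMT,BL}. Tangential trace estimates in stabilization go back to \cite{LT}, and related bounds for boundary values of Neumann eigenfunctions are in \cite{BHT}. Our local energy estimate uses a Morawetz multiplier, in the spirit of \cite{PV}; for eigenfunctions see \cite{CT}. We apply it as in Kato's theory of smooth perturbations \cite{Kato}, together with a regularization in the manner of \cite{BS}. The proof of Theorem \ref{t:sharp}(i) is a positive test function argument, as is the blow-up proof in \cite{NW}.

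We do not know whether Assumption \ref{reg} can be dropped from Theorem \ref{t:main}. Remark \ref{r:rough} records what holds without it.

\section{Linear Semigroups -- Proof of Theorem \ref{t:lin}}\label{s:lin}
With $z=u_t+au$, the triple $(u,z,z_t)$ gives equivalent coordinates on $\HH$, and $Lu=f$ becomes
\[
u_t=-au+z,\qquad z_{tt}+Az+Bz_t+\gamma z_t=a\gamma(z-au)+f .
\]
If the last right--hand side is dropped, the system is triangular. It generates a semigroup $S_0(t)$, which is exponentially stable exactly when (W) holds. The term $a\gamma(z-au)$ defines a compact operator on $\HH$. Hence $S(t)$ exists and $S(t)-S_0(t)$ is compact. Since $S_0(t)=e^{-at}$ on the infinite dimensional subspace $\{z=z_t=0\}$, we have $\|S(t)\|\ge e^{-at}$, so $\omega_0\le a$. For $f\in L^1(0,T;L^2)$, the unique solution of $Lu=f$ with $\Phi=[u]\in C([0,T];\HH)$ is given by Duhamel's formula.

The function $q=u_{tt}+Au+Bu_t$ satisfies
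\[
q(t)=e^{-at}q(0)+\int_0^te^{-a(t-\sigma)}(f-\gamma u_{tt})\,d\sigma .
\]
So $S(t)$ restricts to a $C_0$--semigroup on $\HH_1$. This formula and \eqref{ell} also give
\begin{equation}\label{gain}
\|u(t)-e^{-at}u_0\|_{W^{1,6}}\lesssim Z(t),\qquad \|\Phi(t)\|_{\HH_1}\lesssim e^{-at}\|\Phi_0\|_{\HH_1}+Z(t),
\end{equation}
where
\[
Z(t)=\|\Phi(t)\|_\HH+e^{-at}\|\Phi_0\|_\HH+\int_0^te^{-a(t-\sigma)}\big(\|f\|_2+\|\Phi\|_\HH\big)d\sigma .
\]
The first bound needs only $\Phi_0\in\HH$. By the second, stability on $\HH$ implies stability on $\HH_1$.

A semigroup is \emph{quasi--compact} if its distance to the compact operators tends to zero as $t\to\infty$. Such a semigroup is exponentially stable if and only if its generator has no eigenvalue $\sigma$ with $\re\sigma\ge0$ \cite[Section V.3]{EN}. The semigroups $S$ and $S_0$ are quasi--compact simultaneously. For $\re\sigma\ge0$, their eigenvalue problems are $u=z/(\sigma+a)$ and
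\[
(\sigma^2+A+\sigma B+\sigma\vartheta\gamma)z=0,\qquad \vartheta=\frac{\sigma}{\sigma+a}\ \text{ for }S,\quad\vartheta=1\ \text{ for }S_0 .
\]
Coercivity excludes $\sigma=0$, and otherwise $\re\vartheta>0$. Pair with $z$, divide by $\sigma$ and take real parts. All terms are nonnegative, so
\begin{equation}\label{eig}
\gamma z=0\ \text{ in }\Omega,\qquad\kappa_1z=0\ \text{ on }\Gamma .
\end{equation}
The two problems thus have the same solutions, and stability on $\HH$ is equivalent to (W).

Finally, suppose that $S(t)$ is exponentially stable on $\HH_1$. Fix $\mu$ so that $A-aB+\mu$ is coercive, put $\tilde u=-(A-aB+\mu)^{-1}Bz_0$, and split
\[
(u_0,z_0,z_1)=(\tilde u,z_0,z_1)+(u_0-\tilde u,0,0).
\]
The first term defines a bounded map $\HH\to\HH_1$. On the second, $S(t)$ acts as $e^{-at}$ plus a compact operator. So $S$ is quasi--compact on $\HH$. Eigenvectors with $\re\sigma\ge0$ would belong to $\HH_1$, so there are none. \qed

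\section{Exponential Decays -- Proof of Theorem \ref{t:geo}}\label{s:geo}
\subsection{Flow multipliers and boundary traces}
Let $\lambda\ge1$, and let $\zeta\in V$ satisfy $\Delta\zeta\in L^2(\Omega)$ and $\partial_\nu\zeta\in L^2(\Gamma)$. Put $F=-(\Delta+\lambda^2)\zeta$ and
\[
N=\|\nabla\zeta\|_2+\lambda\|\zeta\|_2+\|F\|_2+\|\partial_\nu\zeta\|_\Gamma,\qquad
\Lambda(\phi)=\int_\Gamma\phi\,\big(\lambda^2|\zeta|^2-|\nG\zeta|^2\big).
\]
The trace inequality, and Rellich's multiplier $h\cdot\nabla\bar\zeta$ with $h$ a Lipschitz extension of $\phi\nu$, give
\begin{equation}\label{rel}
\lambda\|\zeta\|_\Gamma^2\lesssim N^2,\qquad|\Lambda(\phi)|\lesssim\|\phi\|_{W^{1,\infty}}N^2,\qquad\|\nG\zeta\|_\Gamma\lesssim\lambda\|\zeta\|_\Gamma+N .
\end{equation}
For a real field $h\in C^2$, the multiplier $M_h\zeta=h\cdot\nabla\zeta+\frac12(\dv h)\zeta$ gives
\begin{multline}\label{mult}
\re\int_\Omega\Big(Dh\nabla\zeta\cdot\nabla\bar\zeta+\tfrac12\bar\zeta\,\nabla\zeta\cdot\nabla\dv h-F\,\overline{M_h\zeta}\Big)\\
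=\re\int_\Gamma\partial_\nu\zeta\,\overline{M_h\zeta}+\tfrac12\Lambda(h\cdot\nu)-\tfrac12\int_\Gamma(h\cdot\nu)|\partial_\nu\zeta|^2 .
\end{multline}
Here and below it is enough to consider smooth $\zeta$. Approximating $(1-\Delta)\zeta$ and $\partial_\nu\zeta$ by smooth data shows that such functions are dense for the norm $N$, and for fixed $\lambda$ this norm controls $H^1(\Gamma)$ by \eqref{rel}.

Let $y$ be the distance to $\Gamma$, and let $\psi=\chi(y)\zeta$, where $\chi=1$ near $0$ and $\chi$ is supported in a thin collar. As an $L^2(\Gamma)$--valued function of $y$, it satisfies
\begin{equation}\label{collar}
\psi''+(\lambda^2-E_y)\psi=\tilde F,\qquad\int\|\tilde F\|_\Gamma^2\,dy\lesssim N^2,\qquad\psi'(0)=-\partial_\nu\zeta .
\end{equation}
Here $E_y$ is a smooth family of nonnegative self--adjoint elliptic operators in divergence form on $\Gamma$, with $E_0=-\Delta_\Gamma$. All first order terms have been put in $\tilde F$. In the next two proofs, unmarked norms and inner products are those of $L^2(\Gamma)$.

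\begin{lemma}\label{l:tan}
Under Assumption \ref{reg}, $\|\sqrt{\kappa_1}\,\nG\zeta\|_\Gamma\lesssim\lambda\|\sqrt{\kappa_1}\,\zeta\|_\Gamma+N$.
\end{lemma}
\begin{proof}
For Lipschitz $\varphi$ this follows from \eqref{rel}. Let $\varphi$ be the indicator of $\Gamma_1$. Set $P=\lambda^2-E_y$, $R=(\lambda^2+E_y)^{-1}$ and $Q=PR$. Then $\|Q\|\le1$ and
\[
Q=2\lambda^2R-1,\qquad QP=4\lambda^4R-3\lambda^2+E_y,\qquad |(R'g,g)|=|(E_y'Rg,Rg)|\lesssim\lambda^{-2}\|g\|^2 .
\]
Therefore
\[
\frac d{dy}\big[(Q\psi',\psi')+(QP\psi,\psi)\big]=2\re(\tilde F,Q\psi')+O\big(\|\psi'\|^2+\|\nG\psi\|^2+\lambda^2\|\psi\|^2\big).
\]
Integration gives $(QP\zeta,\zeta)\lesssim N^2$ at $y=0$. On $\Gamma$, split $\zeta=\zeta^\sharp+\zeta^\flat$ with $\zeta^\sharp=-Q\zeta$ and $\zeta^\flat=2\lambda^2R\zeta$. Then
\[
\lambda^2\|\zeta^\sharp\|^2+\|\nG\zeta^\sharp\|^2=(QP\zeta,\zeta)\lesssim N^2 .
\]
Since $(\lambda^2+\Delta_\Gamma)\zeta^\flat=-2\lambda^2\zeta^\sharp$, we also have
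\begin{equation}\label{flat}
\|(\lambda^2+\Delta_\Gamma)\zeta^\flat\|+\|\zeta^\flat\|_{H^1(\Gamma)}\lesssim\lambda N .
\end{equation}
It remains to deduce $\|\nG\zeta^\flat\|_{L^2(\Gamma_1)}\lesssim\lambda\|\zeta^\flat\|_{L^2(\Gamma_1)}+N$.

The bound \eqref{flat} is unaffected by smooth cutoffs and first order terms. Let $d=3$. By a partition of unity and Fermi coordinates, we may replace $\zeta^\flat$ by a function $v$ on $\R^2$ and $\Gamma_1$ by $\{x_1>0\}$, where
\[
\|\mathcal Pv\|_{L^2}+\|v\|_{H^1}\lesssim\lambda N,\qquad\mathcal P=\partial_1^2+\partial_2g\partial_2+\lambda^2,
\]
and $g\in W^{1,\infty}(\R^2)$ has a positive lower bound. Let $\Pi$ be a smooth Fourier cutoff in $x_2$ alone, equal to $1$ for frequencies below $K\lambda$ and to $0$ above $2K\lambda$. By Friedrichs' lemma $\partial_2[g,\Pi]$ is uniformly bounded on $L^2$. So $\mathcal P\Pi v$ and $\mathcal P(1-\Pi)v$ are $O(\lambda N)$ in $L^2$.

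For a large fixed $K$, pairing $\mathcal P(1-\Pi)v$ with $(1-\Pi)v$ gives $\|\nabla(1-\Pi)v\|_{L^2}\lesssim N$. Let $\|\cdot\|_+$ be the norm of $L^2(\{x_1>0\})$. As $\Pi$ acts on each line $x_1=\text{const}$, we have $\|\partial_2^j\Pi v\|_+\lesssim\lambda^j\|v\|_+$. The equation then gives $\|\partial_1^2\Pi v\|_+\lesssim\lambda^2\|v\|_++\lambda N$. We conclude by the half--line inequality $\|\partial_1f\|_+\lesssim\lambda\|f\|_++\lambda^{-1}\|\partial_1^2f\|_+$. If $d=2$ there is no variable $x_2$, and this last inequality suffices.
\end{proof}

In \cite{BL}, convexity serves to construct a field with $h\cdot\nu=0$ on $\Gamma_0$, because $\Lambda$ has no sign. It does have one in the high frequency limit.

\begin{lemma}[Key Lemma]\label{l:sign}
Consider a sequence of pairs $(\lambda,\zeta)$ with $\lambda\to\infty$, $N=O(1)$ and $\|\partial_\nu\zeta\|_\Gamma\to0$. Then
\begin{equation}\label{small}
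\lambda\|\zeta\|_\Gamma^2+\lambda^{-1}\|\nG\zeta\|^2_\Gamma\to0,
\end{equation}
and $\liminf\Lambda(\phi)\ge0$ for every nonnegative $\phi\in C^1(\Gamma)$.
\end{lemma}
\begin{proof}
\emph{Step 1: proof of \eqref{small}.} Let $G(y)=\|\psi'\|^2+((\lambda^2-E_y)\psi,\psi)$. By \eqref{collar},
\begin{equation}\label{G}
G'=-(E'_y\psi,\psi)+2\re(\tilde F,\psi'),\qquad(\|\psi\|^2)''=4\|\psi'\|^2-2G+2\re(\tilde F,\psi).
\end{equation}
The first identity gives $G=O(1)$. Integrating the second against a cutoff at a fixed scale $\delta$ gives $\limsup\int_0^\delta\|\psi'\|^2dy\lesssim\delta$. Now
\[
\lambda\|\psi(0)\|^2\le\frac\lambda\delta\int_0^\delta\|\psi\|^2dy+2\lambda\int_0^\delta\|\psi\|\|\psi'\|\,dy,
\]
so $\limsup\lambda\|\zeta\|_\Gamma^2\lesssim\delta^{1/2}$. Let $\delta\to0$ and use \eqref{rel}.

\emph{Step 2: a scalar inequality.} Given $b_*,\eps>0$, there are $Y,C_\eps$ such that
\begin{equation}\label{airy}
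l|w(0)|^2\le\eps\int_0^Y|w|^2+C_\eps\Big(|w'(0)|^2+\int_0^Y|w''-(l+by)w|^2\Big)
\end{equation}
for all $l\ge0$, $|b|\le b_*$ and $w\in H^2(0,Y)$.

For $l$ larger than some $l_0$, and any $Y\ge1$, integrate $w''-(l+by)w$ against $k=\chi_1(y)e^{-\sqrt l\,y}$, where $\chi_1\in C_c^\infty([0,1))$ equals $1$ near $0$. The boundary terms are $-w'(0)-\sqrt l\,w(0)$, and $\|k''-(l+by)k\|_{L^2}\to0$ as $l\to\infty$. This gives \eqref{airy}.

For $l\le l_0$, let $w_*$ solve $w_*''=(l+by)w_*$ with $w_*(0)=1$, $w_*'(0)=0$. If $b\ge0$, then $w_*\ge1$. If $b<0$, then $w_*$ is an oscillating solution of an Airy equation, with amplitude of order $y^{-1/4}$. In both cases $w_*\notin L^2(0,\infty)$. By compactness of the parameter set, there is one $Y\ge1$ with $\int_0^Yw_*^2\ge2l_0/\eps$ for all these $(l,b)$. By variation of constants, the bracket in \eqref{airy} controls $\int_0^Y|w-w(0)w_*|^2$, and \eqref{airy} follows.

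\emph{Step 3: localization.} By \eqref{rel} we may assume that $\phi$ is smooth and positive. We use the semiclassical symbol calculus and the sharp G\aa rding inequality on $\Gamma$, with parameter $1/\lambda$ \cite{Zw}. Fix $\eta>0$. Choose real symbols of order zero with $\beta_0^2+\dots+\beta_n^2=\phi$, such that:
\begin{itemize}
\item $\beta_0$ is supported in $|\xi|\ge2$;
\item for $i\ge1$, $\beta_i$ is supported in $|\xi|\le3$, and on its support the principal symbol of $\lambda^{-2}E_0'$ is within $\eta$ of a constant $b_i$.
\end{itemize}
Here $|b_i|\le b_*$, with $b_*$ depending only on $\Gamma$. Let $\psi_i=\operatorname{Op}(\beta_i)\psi$. Each $\psi_i$ solves the equation in \eqref{collar} with a right--hand side bounded in $L^2$, and $\psi_i'(0)\to0$. Moreover
\begin{equation}\label{sum}
-\Lambda(\phi)=\sum_{i=0}^n\big((E_0-\lambda^2)\psi_i(0),\psi_i(0)\big)+o(1),
\end{equation}
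because the remainder is bounded by a multiple of the left side of \eqref{small}.

In a thin collar, $\lambda^{-2}E_y-1$ is elliptic and positive on the support of $\beta_0$. Testing the equation for $\psi_0$ with $\psi_0$ and using G\aa rding's inequality shows that $\psi_0\to0$ in $H^1$ of the collar. By the first identity in \eqref{G}, applied to $\psi_0$, the term $i=0$ in \eqref{sum} tends to zero.

For $i\ge1$ put $w_i(y)=\lambda^{2/3}\psi_i(\lambda^{-2/3}y)$ and $\mathcal L=\lambda^{-4/3}(E_0-\lambda^2)$. The $i$th term in \eqref{sum} is $(\mathcal Lw_i(0),w_i(0))$. Also $w_i'(0)\to0$, and
\[
\sum_{i\ge1}\int\|w_i\|^2dy=\lambda^2\sum_{i\ge1}\int\|\psi_i\|^2dy\le C+o(1)
\]
with $C$ independent of $\eta$. The rescaled right--hand side is $O(\lambda^{-1/3})$ in $L^2$. Taylor's formula for $E_y$ and the choice of $b_i$ therefore give
\[
\int_0^Y\|w_i''-(\mathcal L+b_iy)w_i\|^2dy\le2\eta^2Y^2\int_0^Y\|w_i\|^2dy+o(1).
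\]
Expand $w_i$ in eigenfunctions of $\mathcal L$. The negative eigenvalues contribute a nonpositive amount to $(\mathcal Lw_i(0),w_i(0))$, and to the other components we apply \eqref{airy}. Summing, we get $\limsup(-\Lambda(\phi))\le C(\eps+2C_\eps\eta^2Y^2)$. Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:geo}}
The equation in (W) defines a contraction semigroup whose generator has compact resolvent. By \eqref{eig}, an eigenfunction with imaginary eigenvalue solves a Helmholtz equation and has zero Cauchy data on $\Gamma_1$, so it vanishes. By the Gearhart--Pr\"uss theorem \cite[Section V.1]{EN}, it remains to bound the resolvent at $i\lambda$ as $\lambda\to+\infty$.

Let $P_\lambda=A-\lambda^2+i\lambda(B+\gamma)$. It suffices to prove
\begin{equation}\label{res}
\|\nabla\zeta\|_2+\lambda\|\zeta\|_2\lesssim\|P_\lambda\zeta\|_2 .
\end{equation}
Indeed, duality then gives $\|P_\lambda^{-1}\|_{V'\to L^2}\lesssim1$, and the real part of $\langle P_\lambda\zeta,\zeta\rangle$ gives $\|P_\lambda^{-1}\|_{V'\to V}\lesssim\lambda$. The resolvent maps $(g_1,g_2)$ to $((\zeta_1+g_1)/(i\lambda),\zeta_1)$, where $\zeta_1=P_\lambda^{-1}(i\lambda g_2-Ag_1)$, so it is uniformly bounded.

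If \eqref{res} fails, there is a sequence with $\lambda\to\infty$, $\|\nabla\zeta\|_2^2+\lambda^2\|\zeta\|_2^2=1$ and $\|P_\lambda\zeta\|_2\to0$. The imaginary and real parts of $\langle P_\lambda\zeta,\zeta\rangle$ give
\[
\lambda\|\sqrt{\kappa_1}\zeta\|_\Gamma+\lambda\|\sqrt\gamma\zeta\|_2\to0,\qquad\|\nabla\zeta\|_2^2\to\tfrac12 .
\]
Hence $F\to0$ in $L^2(\Omega)$ and $\partial_\nu\zeta=-\kappa_0\zeta-i\lambda\kappa_1\zeta\to0$ in $L^2(\Gamma)$. The left side of \eqref{mult} thus has a positive lower limit. By \eqref{small} and Lemma \ref{l:tan},
\[
\int_\Gamma|\partial_\nu\zeta||\nG\zeta|\lesssim\|\zeta\|_\Gamma\|\nG\zeta\|_\Gamma+\lambda\|\sqrt{\kappa_1}\zeta\|_\Gamma\|\sqrt{\kappa_1}\nG\zeta\|_\Gamma\to0 .
\]
So the right side of \eqref{mult} is $\frac12\Lambda(h\cdot\nu)+o(1)$. Given $\eps>0$, choose $0\le\phi\in C_c^\infty(\Gamma_1)$ with $h\cdot\nu\le\phi+\eps$ on $\Gamma$. By Lemma \ref{l:sign} and \eqref{rel},
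\[
\Lambda(h\cdot\nu)\le\Lambda(\phi)+\eps\Lambda(1)+o(1)\le\lambda^2\int_\Gamma\phi|\zeta|^2+C\eps+o(1)=C\eps+o(1).
\]
For small $\eps$ this is a contradiction. \qed

\section{A Local Energy Estimate}\label{s:loc}
Write $\Omega_r=\Omega\cap\{|x-x_0|<r\}$. No geometric condition is used in this section.

\begin{proposition}\label{p:loc}
Under Assumption \ref{reg}, every solution of $Lu=0$ satisfies
\[
\int_0^1\!\!\int_{\Omega_r}|u_{tt}|^2\,dx\,dt\le Cr\|\Phi_0\|_\HH^2\qquad\text{for all }x_0\in\R^d,\ r>0 .
\]
\end{proposition}
\begin{proof}
We may assume $x_0\in\overline\Omega$. H\"older's inequality and $H^{1/2}\subset L^{2d/(d-1)}$ give
\begin{equation}\label{ball}
\int_{\Omega_r}|v|^2\lesssim r\|v\|_2\|v\|_{H^1}.
\end{equation}

\emph{Step 1: a vector field.} There is $r_0>0$ such that, for $r\le r_0$, some field $h$ satisfies, uniformly in $x_0$ and $r$,
\begin{equation}\label{field}
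h\cdot\nu=0\text{ on }\Gamma,\qquad Dh+Dh^\top\ge\frac cr\mathbf 1_{\Omega_{2r}}-C,\qquad|D^jh|\lesssim(r+|x-x_0|)^{-j}\quad(j\le2).
\end{equation}
Let $H_p(x)=(x-p)(r^2+|x-p|^2)^{-1/2}$. Its Jacobian is symmetric and at least $r^2(r^2+|x-p|^2)^{-3/2}$. If $x_0$ is far from $\Gamma$, take $h=\chi H_{x_0}$, where $\chi\ge0$ is a cutoff at a fixed scale, equal to $1$ on $\Omega_{2r_0}$.

Otherwise choose Euclidean coordinates in which $x_0=(0,\delta)$ and $\Omega$ is locally $\{x_d>g_0(x')\}$, with $g_0(0)=0$ and $\nabla g_0(0)=0$. Put $\Psi(x)=(x',x_d-g_0(x'))$ and
\[
h=\chi\,(D\Psi)^{-1}\big(H_{x_0}+H_{-x_0}\big)\circ\Psi .
\]
This field is tangent to $\Gamma$ by symmetry. We have $D\Psi=I+O(|x-x_0|)$ and $|\Psi(x)+x_0|\ge|\Psi(x)-x_0|\asymp|x-x_0|$. Hence $Dh=\chi\,(DH_{x_0}+DH_{-x_0})\circ\Psi+O(1)$, and \eqref{field} follows.

\emph{Step 2: a stationary estimate.} Let $\zeta$ be as in Section \ref{s:geo}, with $\partial_\nu\zeta+\kappa_0\zeta=\sqrt{\kappa_1}\,g$. We claim that
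\begin{equation}\label{stat}
\lambda^2\int_{\Omega_r}|\zeta|^2\lesssim rN_1^2,\qquad N_1=N+\|g\|_\Gamma+\lambda\|\sqrt{\kappa_1}\zeta\|_\Gamma .
\end{equation}
By \eqref{rel} and Lemma \ref{l:tan},
\begin{equation}\label{bt}
\int_\Gamma|\partial_\nu\zeta|\big(|\nG\zeta|+\lambda|\zeta|\big)\lesssim N_1^2 .
\end{equation}
For $K\ge1$, let $X<\infty$ be the supremum of $r^{-1}\int_{\Omega_r}(|\nabla\zeta|^2+\lambda^2|\zeta|^2)$ over $r\ge K/\lambda$. Radii $r\ge r_0$ contribute $O(N^2)$. For $K/\lambda\le r\le r_0$, use \eqref{mult}, \eqref{field} and \eqref{bt}, and sum over dyadic annuli:
\[
\frac1r\int_{\Omega_{2r}}|\nabla\zeta|^2\lesssim N_1^2+\int_\Omega\frac{|\zeta||\nabla\zeta|}{(r+|x-x_0|)^2}\lesssim N_1^2+\frac X{\lambda r}\le N_1^2+\frac XK .
\]
Next test the equation with $\chi_r^2\bar\zeta$, where $\chi_r$ cuts off between radii $r$ and $2r$. With \eqref{bt} this gives
\[
\lambda^2\int_{\Omega_r}|\zeta|^2\lesssim\int_{\Omega_{2r}}|\nabla\zeta|^2+\lambda^{-1}N_1^2 .
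\]
So $X\lesssim N_1^2+X/K$, and $X\lesssim N_1^2$ for a large fixed $K$. This proves \eqref{stat} for $r\ge K/\lambda$. For smaller $r$, apply \eqref{ball} to $\chi_{K/\lambda}\zeta$ to get $\lambda^2\int_{\Omega_r}|\zeta|^2\lesssim rKX$.

\emph{Step 3: the evolution.} Take data with $Az_0\in L^2(\Omega)$ and $z_1\in C_c^\infty(\Omega)$. These are dense in $V\times L^2$. Solve
\[
z_{tt}+Az+\operatorname{sgn}(t)Bz_t=0,\qquad t\in\R .
\]
This problem is dissipative in both directions of time. So the energy of $z$ and $\int_\R\|\sqrt{\kappa_1}z_t\|_\Gamma^2dt$ are bounded by a multiple of the initial energy $\mathcal E$. Let $\zeta(\lambda)$ be the Fourier transform of $\chi(t)z$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. By Plancherel's theorem, $\int_{|\lambda|\ge1}N_1^2\,d\lambda\lesssim\mathcal E$. Using \eqref{stat} for $|\lambda|\ge1$ and \eqref{ball} for $|\lambda|\le1$, we get
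\[
\int_0^1\!\!\int_{\Omega_r}|z_t|^2\lesssim r\mathcal E .
\]
By density, Duhamel's formula and Minkowski's inequality, this extends to finite energy solutions with a source in $L^1(0,1;L^2)$. Apply it to $z=u_t+au$, whose source is $-\gamma u_{tt}$. Finally $u_{tt}=z_t-au_t$, and \eqref{ball} handles $u_t$.
\end{proof}

For a function $w$ on $\Omega$, define
\[
\|w\|_*=\sup\big\{\|wu_{tt}\|_{L^2((0,1)\times\Omega)}:\ Lu=0,\ \|\Phi_0\|_\HH\le1\big\}.
\]
Clearly $\|w\|_*\lesssim\|w\|_\infty$. Extend $w$ to $\R^d$ by Stein's extension operator, and let $\Pi_jw$, $j\ge0$, be its smooth Fourier truncation at frequency $2^j$.

\begin{corollary}\label{c:mult}
Let Assumption \ref{reg} hold. If $d=2$ and $s>\frac12$, then $\|w\|_*\lesssim\|w\|_{H^s}$. If $d=3$, then $\|\Pi_jw\|_*^2\lesssim(j+1)\|w\|_{H^1}^2$, and for $0\neq\Phi_0\in\HH_1$,
\begin{equation}\label{log}
\|u_0\|_*^2\lesssim\|\Phi_0\|_\HH^2\Big(1+\log\frac{\|\Phi_0\|_{\HH_1}}{\|\Phi_0\|_\HH}\Big).
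\end{equation}
\end{corollary}
\begin{proof}
Let $g$ have Fourier support in $|\xi|\le2^{j+1}$. Then $g=k_j*g$ with $k_j=2^{jd}k(2^j\cdot)$ and $k$ a fixed Schwartz function, so $|g|^2\lesssim|k_j|*|g|^2$. For $u$ as in the definition of $\|\cdot\|_*$, Proposition \ref{p:loc} gives
\[
\sup_{x_0}\int_0^1\!\!\int_\Omega|k_j(x-x_0)|\,|u_{tt}|^2\,dx\,dt\lesssim2^{j(d-1)}.
\]
Hence $\|g\|_*\lesssim2^{j(d-1)/2}\|g\|_{L^2(\R^d)}$. Summing over dyadic blocks with the Cauchy--Schwarz inequality gives the first two bounds. By \eqref{ell}, $\|u_0-\Pi_ju_0\|_\infty\lesssim2^{-j/2}\|\Phi_0\|_{\HH_1}$. Choosing $2^{j/2}\asymp\|\Phi_0\|_{\HH_1}/\|\Phi_0\|_\HH$ gives \eqref{log}.
\end{proof}

\section{Proof of Theorem \ref{t:main} -- Global Solutions and Uniform Stability}
Suppose first that (U$_s$) holds, and apply it to $\eps\Phi_0$ with $\Phi_0\in\HH_1$ fixed. The nonlinearity is $O(\eps^2)$, so the solution is $\eps S(t)\Phi_0+O(\eps^2)$ in $\HH_1$ for each $t$. Letting $\eps\to0$ shows that $S(t)$ is exponentially stable on $\HH_1$, and (W) follows from Theorem \ref{t:lin}. The restriction on $s$ follows from Theorem \ref{t:sharp}(i),(ii), proved in Section \ref{s:sharp}.

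For the converse, assume (W) and fix $0<\omega<\omega_0\le a$. The constants below do not depend on $T$.

\subsection{Linear estimates at two levels}
\begin{lemma}\label{l:up}
There are $\delta,C>0$ with the following property. Let $w\in L^\infty(\Omega)$, and let $\Phi=[u]\in C([0,T];\HH)$ solve $Lu=f$, where
\[
\|f(t)\|_2\le e^{-at}\|wu_{tt}(t)\|_2+\delta\|\Phi(t)\|_\HH+g(t),\qquad g\ge0 .
\]
Put $I_0=\|\Phi_0\|_\HH+\int_0^Te^{\omega t}g\,dt$. Then on $[0,T]$
\begin{align}
\|\Phi(t)\|_\HH+\|u(t)-e^{-at}u_0\|_{W^{1,6}}&\le Ce^{-\omega t}e^{C\|w\|_*^2}I_0,\label{up1}\\
\|\Phi(t)\|_{\HH_1}&\le Ce^{-\omega t}\big(\|\Phi_0\|_{\HH_1}+e^{C\|w\|_*^2}I_0\big)\quad\text{if }\Phi_0\in\HH_1.\label{up2}
\end{align}
\end{lemma}
\begin{proof}
Let $I(t)=\|\Phi_0\|_\HH+\int_0^te^{\omega\sigma}\|f\|_2\,d\sigma$, $\beta(t)=e^{\omega t}\|wu_{tt}(t)\|_2$ and $K=\|w\|_*$. For a solution of the homogeneous equation, summing over unit time intervals gives $\|\beta\|_{L^2(0,\infty)}\lesssim K\|\Phi_0\|_\HH$. So Duhamel's formula and Minkowski's inequality give
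\[
e^{\omega t}\|\Phi(t)\|_\HH+\int_0^te^{\omega\sigma}\|\Phi\|_\HH\,d\sigma\le C_1I(t),\qquad\|\beta\|_{L^2(0,t)}\le C_1KI(t).
\]
Take $\delta=1/(2C_1)$. The hypothesis then gives $I\le2J$, where $J(t)=I_0+\int_0^te^{-a\sigma}\beta\,d\sigma$. Divide $[0,T]$ into at most $1+CK^2$ intervals $[t_i,t_{i+1}]$ on which $4C_1K\|e^{-a\sigma}\|_{L^2(t_i,t_{i+1})}\le1$. By Cauchy--Schwarz, $J(t_{i+1})-J(t_i)\le\frac12J(t_{i+1})$. So $J$ at most doubles on each interval, and $I(T)\lesssim e^{CK^2}I_0$. Since $e^{\omega t}Z(t)\lesssim I(t)$, the lemma follows from \eqref{gain}.
\end{proof}

Let $m=3$ if $d=3$. If $d=2$, let $m\in(2,3]$ be an exponent depending only on $s$, chosen below. Consider coefficients
\begin{equation}\label{coef}
p=e^{-at}w+v,\qquad\|w\|_4+\sup_{[0,T]}\big(\|v\|_\infty+\|v_t\|_m\big)\le\delta_1,
\end{equation}
where $w\in L^\infty$ and $v\in C([0,T];L^\infty)\cap C^1([0,T];V)$. The linear problem $Ly=(py_t)_t$ is a bounded perturbation of $Ly=0$, so it is well posed in $\HH$. Since $\|p_ty_t\|_2\lesssim\|p_t\|_m\|y_t\|_{H^1}$, we can fix $\delta_1\le\delta$ so small that Lemma \ref{l:up} applies to it with $g=0$.

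\begin{lemma}\label{l:down}
Assume \eqref{coef}. Let $[y]\in C([0,T];\HH)$ solve $Ly=(py_t+e^{-at}g)_t$ with data $(y_0,y_1,y_2)$, where $g\in C^1([0,T];L^2)$. Then $\tilde y=y-e^{-at}y_0$ satisfies
\[
\|\tilde y(t)\|_{H^1}+\|\tilde y_t(t)\|_2\lesssim e^{-\omega t}e^{C\|w\|_*^2}D,
\]
where $D=\|y_0\|_4+\|y_1\|_2+\|y_1+ay_0\|_\Gamma+\|y_2\|_{V'}+\sup_{[0,T]}\|g\|_2$.
\end{lemma}
\begin{proof}
Since $L(e^{-at}y_0)=a^2\gamma e^{-at}y_0$, we have $L\tilde y=G_t$ with
\[
G=p\tilde y_t+e^{-at}\big(g+a(\gamma-p)y_0\big).
\]
Define $Y_0\in V$ by $aAY_0=G(0)-\tilde y_{tt}(0)-(a+\gamma+B)\tilde y_t(0)$, and let $Y=Y_0+\int_0^t\tilde y$. The $V'$--valued function $LY-G$ has zero derivative and vanishes at $t=0$. Thus
\[
LY=pY_{tt}+e^{-at}\big(g+a(\gamma-p)y_0\big).
\]
The data $(Y_0,0,y_1+ay_0)$ are $O(D)$ in $\HH$, because $\|p\|_4\lesssim1$ and $L^{4/3}\subset V'$. The last term is $O(e^{-at}D)$ in $L^2$. Apply \eqref{up1} to $Y$.
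\end{proof}

\subsection{The nonlinear problem}
Let $s$ be in the stated range, let $\eps=\|\Phi_0\|_{\XX^s}<\rho$, and let $u$ be the maximal solution. Put $v=u-e^{-at}u_0$. The function $n(t)=\|v(t)\|_\infty+\|v_t(t)\|_m$ is continuous, and $n(0)+\|u_0\|_4\lesssim\eps$. We claim that, for small $\rho$ and $T<T_{\max}$,
\begin{equation}\label{boot}
n\le\delta_1/2\ \text{ on }[0,T]\quad\Longrightarrow\quad n\le C\eps\ \text{ on }[0,T].
\end{equation}
The point is that $\rho$ and $C$ do not depend on $\|\Phi_0\|_{\HH_1}$.

\emph{The case $d=2$.} The coefficient $p=u$ satisfies \eqref{coef} with $w=u_0$, and $\|u_0\|_*\lesssim\eps$ by Corollary~\ref{c:mult}. Fix $s'\in(\frac12,s)$. For the equation $Ly=(py_t)_t$, consider the linear map $(y_0,y_1,y_2)\mapsto(\tilde y(t),\tilde y_t(t))$. By Lemmas \ref{l:up} and \ref{l:down} and the trace theorem, it is bounded
\[
\HH\to W^{1,6}\times L^6\qquad\text{and}\qquad\XX^{s'}\to H^1\times L^2,
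\]
uniformly in $t$. By interpolation it is bounded from $\XX^s$ to $W^{1,m}\times L^m$ for some $m\in(2,3]$ depending only on $s,s'$. This fixes $m$. Since $W^{1,m}\subset L^\infty$, the choice $y=u$ gives \eqref{boot}.

\emph{The case $d=3$.} Let $w_j=\Pi_ju_0$ and $p_j=e^{-at}w_j+v$. These coefficients satisfy \eqref{coef}. By Corollary \ref{c:mult}, $e^{C\|w_j\|_*^2}\lesssim2^{j/12}$ if $\rho$ is small. Let $y^j$ solve $Ly^j=(p_jy^j_t)_t$ with data $\Phi_0$. By \eqref{up1},
\begin{equation}\label{hi}
\|y^j-e^{-at}u_0\|_{W^{1,6}}+\|y^j_t\|_6\lesssim2^{j/12}\eps .
\end{equation}
For $j\ge1$ the difference $e^j=y^j-y^{j-1}$ has zero data and solves
\[
Le^j=(p_je^j_t+e^{-at}g_j)_t,\qquad g_j=(w_j-w_{j-1})\,y_t^{j-1}.
\]
Bernstein's inequality gives $\|w_j-w_{j-1}\|_3\lesssim2^{-j/2}\eps$, so $\|g_j\|_2\lesssim2^{-5j/12}\eps^2$. By Lemma \ref{l:down},
\[
\|e^j\|_{H^1}+\|e^j_t\|_2\lesssim2^{-j/3}\eps .
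\]
Interpolating with \eqref{hi},
\[
\|e^j\|_\infty+\|e_t^j\|_3\lesssim\|e^j\|_{6}^{1/2}\|e^j\|_{W^{1,6}}^{1/2}+\|e^j_t\|_2^{1/2}\|e^j_t\|_6^{1/2}\lesssim2^{-j/8}\eps .
\]
As $u_0\in W^{1,6}$, we have $w_j\to u_0$ uniformly. So $[y^j]\to[u]$ in $C([0,T];\HH)$ by Gronwall's inequality; no rate is needed here. Hence $u=y^0+\sum_{j\ge1}e^j$, and \eqref{boot} follows by summation and \eqref{hi} for $j=0$.

\emph{Conclusion.} For small $\rho$, continuity and \eqref{boot} give $n\le\delta_1/2$ on all of $[0,T_{\max})$. So Lemma~\ref{l:up} applies to $u$, with $w=u_0$ and $g=0$. By Corollary \ref{c:mult},
\[
e^{C\|u_0\|_*^2}\|\Phi_0\|_\HH\lesssim\|\Phi_0\|_\HH^{1-\theta}\|\Phi_0\|_{\HH_1}^\theta\le\|\Phi_0\|_{\HH_1},
\]
where $\theta$ is as in the theorem and $\rho$ is so small that $\theta\le1$. Now \eqref{up2} gives $T_{\max}=\infty$ and (U$_s$), and \eqref{up1} gives \eqref{low}. \qed

\begin{remark}\label{r:rough}
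Assumption \ref{reg} was used only through Corollary \ref{c:mult}. Without it we still have $\|w\|_*\lesssim\|w\|_\infty$, so \eqref{up1} gives \eqref{boot} directly when $s=1$ and $\|u_0\|_\infty\le1$. Thus (W) alone gives uniform decay for all $\Phi_0\in\HH_1$ with $\|\Phi_0\|_\HH<\rho$ and $\|u_0\|_\infty\le1$. This already covers the data reached by the proof in \cite{BL}, because $\|u_0\|_\infty^2\lesssim\|\Phi_0\|_\HH\|\Phi_0\|_{\HH_1}$. If $d=2$, then $\|\Pi_jw\|_\infty^2\lesssim(j+1)\|w\|_{H^1}^2$, and the argument given for $d=3$ shows that (W) alone implies (U$_1$).
\end{remark}

\section{Proof of Theorem \ref{t:sharp} -- Sharpness}\label{s:sharp}
\subsection{Concentration at the boundary: part (i)}
Let $\phi_0\in W^{1,6}(\Omega)$ solve $\Delta\phi_0=\text{const}$, $\partial_\nu\phi_0=-\kappa_0-\kappa_1$. Then $\phi=e^{\phi_0}$ is bounded above and below by positive constants, and
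\[
(A+B)\phi=-(\Delta\phi_0+|\nabla\phi_0|^2)\phi\in L^2(\Omega).
\]
Suppose that $u$ is a global solution bounded in $\HH_1$, and write $\hat u=\int_0^\infty e^{-t}u\,dt$. Integrating the equation against $e^{-t}$ gives
\begin{equation}\label{lap}
(1+a+\gamma)\hat u+(1+a)(A+B)\hat u-\tfrac12\widehat{u^2}=Bu_1+\mathcal R,
\end{equation}
where $\mathcal R=u_2+Au_0+(1+a)Bu_0+(1+a+\gamma)(u_0+u_1)-\frac12u_0^2-u_0u_1$. Put $k=(1+a+\gamma)\phi+(1+a)(A+B)\phi\in L^2$. Pair \eqref{lap} with $\phi$ and use Jensen's inequality $\widehat{u^2}\ge\hat u^2$:
\begin{equation}\label{nec}
\int_\Gamma\kappa_1u_1\phi+\langle\mathcal R,\phi\rangle\le\int_\Omega\big(k\hat u-\tfrac12\phi\hat u^2\big)\le\int_\Omega\frac{k^2}{2\phi}.
\end{equation}
The last quantity does not depend on the solution.

Since $C_c^\infty(\Omega)$ is dense in $H^{1/2}(\Omega)$, there is a smooth $u_1$ with $u_1=n$ on $\Gamma$ and $\|u_1\|_{H^{1/2}}\le1/n$. Take $u_2=0$ and $u_0=-(A+\mu)^{-1}Bu_1$, with $\mu$ so large that $\|u_0\|_{H^1}\le1/n$. These data lie in $\HH_1$ and tend to zero in $\XX^{1/2}$. They satisfy $\langle\mathcal R,\phi\rangle\to0$ and $\int_\Gamma\kappa_1u_1\phi\to\infty$, so they violate \eqref{nec} for large $n$. \qed

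\subsection{Concentration along a ray: parts (ii) and (iii)}
Let $d=3$. Choose coordinates and $t_0>0$ so that $\ell=\{(x_1,0,0):0\le x_1\le t_0\}\subset\Omega$.

\begin{lemma}\label{l:ray}
There is $c>0$ with the following property. Consider a sequence of functions $w\in C_c^\infty(\Omega)$ and numbers $H\ge1$, $\eta\in(0,1]$ such that $0\le w\le H$, $w=H$ on $\ell$, and
\[
\mu:=\|w\|_2+\|w^2\|_2\to0,\qquad H=O(\log(1/\mu)).
\]
Far enough along the sequence, there are solutions $[u]\in C([0,t_0];\HH_1)$ of \eqref{pde}--\eqref{bc} with
\[
\|\Phi_0-(w,-aw,a^2w)\|_{\HH_1}\lesssim\mu+\eta,\qquad\|u_{tt}(t_0)\|_2\ge c\,\eta\,e^{cH}-1 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a solution close to $e^{-at}w$.} Let $W=\chi(t)e^{-at}w$, where $\chi$ is smooth, vanishes for $t\le-1$ and equals $1$ for $t\ge0$. Set $v_0=0$, and let $v_{n+1}$ be the solution, vanishing for $t\le-1$, of
\[
Lv_{n+1}=\tfrac12\big((W+v_n)^2\big)_{tt}-\gamma W_{tt}.
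\]
Put $|v|_k=\max_{i\le k}\sup_{t\le t_0}\|[\partial_t^iv]\|_{\HH_1}$. Time derivatives commute with $L$, so $|v_1|_k\le C_k\mu$. The source for $v_{n+1}-v_n$ is $\frac12\big((2W+v_n+v_{n-1})(v_n-v_{n-1})\big)_{tt}$. Estimate the first factor in $L^2$ and the second in $L^\infty$:
\[
|v_{n+1}-v_n|_k\le C_k\big(\mu+|v_n|_{k+2}+|v_{n-1}|_{k+2}\big)|v_n-v_{n-1}|_{k+2}.
\]
By induction, $|v_{n+1}-v_n|_k\le C_{n,k}\mu^{n+1}$.

For $t\ge0$ we have $LW=\gamma W_{tt}$. So $U=W+v_n$ solves the nonlinear equation on $[0,t_0]$ up to an error of size $C_n\mu^{n+1}$ in $L^2$. Once $\mu$ is small in terms of $n$, we have $\|(Uy)_{tt}\|_2\le CH\|[y]\|_{\HH_1}$ with $C$ independent of $n$. Let $\bar u$ be the exact solution with data $[U](0)$. By Gronwall's inequality,
\[
\|[\bar u-U](t)\|_{\HH_1}\le C_ne^{CH}\mu^{n+1}
\]
for $t\le t_0$, as long as the left side is at most $1$. Since $e^{CH}$ is bounded by a fixed power of $1/\mu$, a large fixed $n$ makes the right side $O(\mu)$. Hence $\bar u$ exists on $[0,t_0]$ and $\|[\bar u-W]\|_{\HH_1}\lesssim\mu$ there.

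\emph{Step 2: an amplified wave packet.} Now fix one member of the sequence. Choose a real $\beta_0\in C_c^\infty(\Omega)$ with $\|\beta_0\|_2=\eta$, supported so near the origin that its translates along $\ell$ are supported in $\{w>H/2\}$. On that set $\bar u-\gamma\ge\frac12e^{-at_0}H-C$ for $0\le t\le t_0$.

For $\lambda\to\infty$, let $p_\lambda$ be mollifications of $\bar u-\gamma$. They are uniformly bounded, converge in $L^2((0,t_0)\times\Omega)$, and obey the same lower bound on the supports of the translates. We let them converge so slowly that $\|p_\lambda\|_{C^3}\le\log\lambda$. Define $\beta$ and $y$ by
\[
2(\partial_t+\partial_{x_1})\beta=p_\lambda\beta,\quad\beta(0)=\beta_0,\qquad y=\lambda^{-2}\beta\cos\vartheta,\quad\vartheta=\lambda(t-x_1).
\]
Then $\beta$ is uniformly bounded and $\|\beta\|_{C^3}=O(\log^3\lambda)$. So $[y]$ is bounded in $\HH_1$, and $\limsup\|[y](0)\|_{\HH_1}\lesssim\eta$. Up to errors that tend to zero in $L^2(\Omega)$, uniformly in $t$,
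\[
y_{tt}=-\beta\cos\vartheta,\qquad Ly=-(p_\lambda+\gamma)\beta\cos\vartheta,\qquad\big(\bar uy+\tfrac12y^2\big)_{tt}=-\bar u\beta\cos\vartheta .
\]
Thus $\bar u+y$ solves the nonlinear equation up to $o(1)$ in $L^1(0,t_0;L^2)$. The nonlinearity is Lipschitz on bounded subsets of $\HH_1$. So for large $\lambda$ the solution $u$ with data $[\bar u+y](0)$ exists on $[0,t_0]$, and $[u-\bar u-y]\to0$ in $\HH_1$. Finally,
\[
|\beta(t_0,x)|\gtrsim e^{cH}|\beta_0(x_1-t_0,x_2,x_3)|,\qquad\|\bar u_{tt}(t_0)\|_2\lesssim\mu,
\]
and $\cos^2\vartheta$ converges weakly to $\frac12$. The lemma follows by taking $\lambda$ large and decreasing $c$.
\end{proof}

For part (ii), take $w=H\chi_1(x_1)\chi_2(x_2/\eps,x_3/\eps)$ with fixed cutoffs, and let
\[
H=\frac3c\log\frac1\eps,\qquad\eta=\eps,\qquad\eps\to0 .
\]
Then $\mu\lesssim H^2\eps$ and $\|w\|_{H^s}\lesssim H\eps^{1-s}$ for $0\le s\le2$. So the data given by Lemma \ref{l:ray} tend to zero in $\XX^s$ for every $s<1$. They satisfy $\|\Phi_0\|_{\HH_1}\lesssim H\eps^{-1}$, whereas $\|u_{tt}(t_0)\|_2\gtrsim\eps^{-2}$.

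For part (iii), take $H=n$ and $\eta=1/n$. A point of the plane has zero $H^1$ capacity, so we can choose $w=n\chi_1(x_1)\chi_{2,n}(x_2,x_3)$ as in the lemma with $\|w\|_{H^1}\le e^{-n}$. Then $\mu\lesssim e^{-n}$, the data tend to zero in $\HH$, and $\|u_{tt}(t_0)\|_2\ge ce^{cn}/n-1\to\infty$. \qed

\end{document}
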